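\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jp}[1]{\langle#1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title[Multilinear Fourier integral operators with general phases]
{Multilinear Fourier integral operators with general phases: a structure theorem and sharp orders}
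\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multilinear operators, Fourier integral operators}
\subjclass[2020]{35S30, 42B15, 42B20}

\begin{abstract}
We determine all non-degenerate phases for which multilinear Fourier integral operators satisfy H\"older-type estimates with no loss of derivatives. This happens if and only if the frequency Hessian of the phase is a sum of blocks indexed by nested or disjoint sets $S$ with $\sum_{j\in S}1/p_j=1/2$. Every other phase loses a definite amount. In particular, only separated phases give $L^2\times L^2\to L^1$ boundedness at order zero. For bilinear phases satisfying a curvature condition, which is generic in even dimensions, we find the sharp order for all exponents. On $L^2\times L^2\to L^1$ it equals $-n/4$ for every such phase.
\end{abstract}
\maketitle

\section{Introduction and summary of the results}

A multilinear Fourier integral operator, or FIO, is an operator of the form
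\begin{equation}\label{FIO}
T_a(f_1,\dots,f_N)(x)=(2\pi)^{-Nn}\int_{\R^{Nn}}e^{i\Phi(x,\xi)}a(x,\xi)\prod_{j=1}^N\widehat f_j(\xi_j)\,\dd\xi ,
\end{equation}
where $x\in\R^n$, $\xi=(\xi_1,\dots,\xi_N)$ and $N\ge2$. L.~Grafakos and M.~Peloso \cite{GP} introduced the bilinear case, with a real phase that is homogeneous of degree one jointly in $\xi$ and satisfies
\begin{equation}\label{nondeg}
\det\partial^2_{x,\xi_j}\Phi\neq0\quad(1\le j\le N),\qquad \nabla_x\Phi\ne0 .
\end{equation}
The basic problem is to find the orders $m$ of the amplitude $a$ for which
\begin{equation}\label{holder}
\norm{T_a(f_1,\dots,f_N)}_{r}\le C\prod_{j=1}^N\norm{f_j}_{p_j},\qquad \frac1r=\sum_{j=1}^N\frac1{p_j},\quad 1\le p_j\le\infty .
\end{equation}

Later work has concentrated on \emph{separated} phases $\Phi=\sum_j\varphi_j(x,\xi_j)$. For these, S.~Rodr\'iguez-L\'opez and W.~Staubach \cite{RS} proved \eqref{holder} when $m<-(n-1)\sum_j|1/p_j-1/2|$, in analogy with the linear theorem of A.~Seeger, C.~Sogge and E.~M.~Stein \cite{SSS}. The bilinear endpoint was reached in \cite{RRS1}, and an additional phase depending on $\xi_1+\dots+\xi_N$ was treated in \cite{RRS2}. T.~Kato, A.~Miyachi and N.~Tomita \cite{KMT1,KMT2} improved the order for some exponents. All these papers rest on a reduction to linear FIOs, which a general phase does not offer. It is therefore natural to ask for which phases the loss-free estimates survive, and what replaces them for a typical phase. We answer the first question completely, and the second for bilinear operators in even dimensions.

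Throughout, $\Phi$ is a smooth phase as above, defined on a non-empty open conic set $\Gamma\subset\R^n\times(\R^n\setminus0)^N$. The amplitudes lie in the H\"ormander class $S^m(\Gamma)$ or in its rough version $L^\infty S^m(\Gamma)$, see Definition \ref{defamp}. The \emph{critical order} $m_\Phi=m_\Phi(p_1,\dots,p_N)$ is the supremum of the $m$ for which \eqref{holder} holds for all $a\in S^m(\Gamma)$. Our results are stated in terms of the $n\times n$ matrices
\begin{equation}\label{B}
B_{ij}=M_i^{-1}\,\frac{\partial y_i}{\partial\xi_j}\,(M_j^{T})^{-1},\qquad\text{where}\quad y_j=\nabla_{\xi_j}\Phi,\quad M_j=\frac{\partial y_j}{\partial x}.
\end{equation}
Note that $B_{ji}=B_{ij}^T$. If $\Phi=x\cdot\sum_j\xi_j+\psi(\xi)$, then $B=(B_{ij})$ is the Hessian of $\psi$.

For $S\subset\{1,\dots,N\}$ put $w(S)=\sum_{j\in S}1/p_j$, and call $S$ a \emph{half-set} if $w(S)=1/2$. A family of sets, possibly empty, is \emph{laminar} if any two members are nested or disjoint. Let $\gamma$ be the least positive number among the $1/p_j$ and the $|w(S)-1/2|$.

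\begin{thma}
Let $1\le p_1,\dots,p_N\le\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $m_\Phi>-\gamma/2$.
\item[(b)] At each point of $\Gamma$ there are a laminar family $\cS$ of half-sets and symmetric matrices $A_S$ such that
\begin{equation}\label{lam}
B_{ij}=\sum_{S\in\cS:\ i,j\in S}A_S\qquad(1\le i,j\le N).
\end{equation}
\item[(c)] The estimate \eqref{holder} holds for all $m<0$ and all $a\in L^\infty S^m(\Gamma)$.
\end{enumerate}
If they hold, then $m_\Phi=0$. If in addition $1<p_j<\infty$ for all $j$, and either $\Phi$ is real analytic or the half-sets are pairwise disjoint, then \eqref{holder} also holds for $a\in S^0(\Gamma)$.
\end{thma}

The proof explains the meaning of \eqref{lam}. The operator must be built from changes of variables, pointwise products, and linear FIOs that are applied only to $L^2$ functions. For $(p_j)=(4,4,\infty,3)$, a typical example is $f_4\cdot W_1(f_3\cdot W_2(f_1f_2))$ with linear FIOs $W_1,W_2$. Thus iterating the linear $L^2$ theory is the only way to avoid a loss.

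When all $p_j=2$, Theorem A says that the phases of \cite{RS} are the only ones that lose less than a quarter of a derivative (Corollary \ref{corsep}). When $N=2$ and none of $p_1,p_2,r$ equals $2$, it says that only phases linear in $\xi$ have no loss. Hence the order zero estimate of \cite{GP} for $2\le p_1,p_2,r'\le\infty$, as quoted in the introduction of \cite{RS}, cannot hold under \eqref{nondeg} alone. The linear ancestors of Theorem A are the results of L.~H\"ormander \cite{H1} and of V.~Lebedev and A.~Olevskii \cite{LO} on the multipliers $e^{i\lambda\psi}$. The closest bilinear result is due to K.~Jotsaroop and S.~Shrivastava \cite{JS}. They treat $e^{i\lambda\psi(\xi_1-\xi_2)}$ outside the local $L^2$ range, and some quadratic examples inside it.

Our second result measures the loss in the basic bilinear case.

\begin{thmb}
Let $N=2$ and $p_1=p_2=2$. Put $\rho=\max_\Gamma\rank B_{12}$ and $\tau=\min_\Gamma\rank(B_{12}-B_{21})$. Then
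\[
-\frac n2+\frac\tau4\le m_\Phi\le-\frac\rho4 .
\]
If $B_{12}$ has constant rank, then also $m_\Phi\ge-\rho/2$. The estimate \eqref{holder} holds at both of these lower bounds.
\end{thmb}

Call a bilinear phase \emph{curved} if the four matrices
\begin{equation}\label{curved}
B_{12},\qquad B_{11}-B_{12},\qquad B_{22}-B_{12},\qquad B_{12}-B_{21}
\end{equation}
are invertible on $\Gamma$. For multipliers in dimension one, the first three conditions appear in the work of F.~Bernicot and P.~Germain \cite{BG}. The last matrix is antisymmetric, so $n$ must be even. For even $n$, Example \ref{ex} shows that the product of the four determinants, a rational function of the $2$-jet of $\Phi$, is not identically zero. So the condition holds for an open dense set of $2$-jets. Put
\begin{align*}
\mu_0&=\frac n2\max\Big\{\frac1{p_1},\ \frac1{p_2},\ 1-\frac1r\Big\},\\
\mu&=\max\Big\{\mu_0,\ \frac n4,\ \frac n2\Big(\frac1r-\frac12\Big),\ (n-1)\Big(\frac1r-1\Big)+\frac12\Big\}.
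\end{align*}

\begin{thmc}
Let $n$ be even and $1\le p_1,p_2\le\infty$. Every curved phase satisfies
\[
-\mu\le m_\Phi\le-\mu_0,
\]
and some curved phase has $m_\Phi=-\mu$. For curved phases, \eqref{holder} holds at the order $-\mu$ itself if $\min(p_1,p_2)>1$ or $\max(p_1,p_2)\ge2$.
\end{thmc}

We have $\mu=\mu_0$ if $r\ge2$, or if $2$ lies between $p_1$ and $p_2$. There Theorem C gives the critical order of each individual curved phase. It is $-n/4$ on $L^2\times L^2\to L^1$. It is $-n/2$ on $L^1\times L^\infty\to L^1$, where \cite{GP} requires $m<-n+1/2$. For $r\ge2/3$, the loss $\mu$ is exactly half of the loss found by Miyachi and Tomita \cite{MT} for bilinear symbols of type $(0,0)$.

We do not determine $m_\Phi$ for each curved phase when $\mu>\mu_0$. Also, as in the order zero theorem of \cite{GP}, our amplitudes have compact spatial support and live where the $|\xi_j|$ are comparable.

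Section \ref{prelim} fixes the notation and Section \ref{tools} contains the general tools. Theorem A is proved in Section \ref{zero}, and Theorems B and C in Section \ref{bil}.

\section{Notation, definitions and preliminaries}\label{prelim}

We write $\jp{v}=(1+|v|^2)^{1/2}$ and $z=(x,\xi)$. The constants implicit in $\lesssim$ never depend on the functions $f_j$ or on the frequency parameter $\lambda\ge1$.

\subsection{Classes of amplitudes}

\begin{defn}\label{defamp}
The class $S^m(\Gamma)$ consists of the smooth $a$ that satisfy
\[
|\partial_x^\beta\partial_\xi^\alpha a(x,\xi)|\le C_{\alpha\beta}\jp{\xi}^{m-|\alpha|}
\]
and are supported in $\{(x,t\xi):(x,\xi)\in\cK,\ t\ge1\}$ for some compact $\cK\subset\Gamma$. The class $L^\infty S^m(\Gamma)$ is defined in the same way, except that $a$ is only measurable in $x$ and only $\beta=0$ is required.
\end{defn}

\subsection{Classes of phase functions}

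The induction in Section \ref{zero} leaves the class of homogeneous phases, so we need a wider one.

\begin{defn}
Let $N\ge1$. A \emph{local phase} at $z^0=(x^0,\xi^0)$ is a smooth real function $\Phi$, defined near $z^0$, for which the matrices $M_j$ in \eqref{B} are invertible.
\end{defn}

For any local phase we set $y_0=x$, $\xi_0=\nabla_x\Phi$, $M_0=\mathrm{Id}$ and $B_{0j}=0$. By \eqref{B},
\begin{equation}\label{dy}
\dd y_i=M_i\Big(\dd x+\sum_{j=1}^NB_{ij}M_j^T\dd\xi_j\Big),\qquad
\dd\xi_0=\partial_x^2\Phi\,\dd x+\sum_{j=1}^NM_j^T\dd\xi_j .
\end{equation}
Hence the maps $\pi_j=(y_j,\xi_j)$, $0\le j\le N$, are submersions into $\R^{2n}$. They give the position and frequency of the output ($j=0$) and of the inputs.

\section{Tools in proving boundedness and unboundedness}\label{tools}

\subsection{The dyadic decomposition}

For compactly supported $b$, let $T_\lambda[\Phi,b]$ be the operator \eqref{FIO} with $e^{i\Phi}a$ replaced by $e^{i\lambda\Phi(x,\xi/\lambda)}b(x,\xi/\lambda)$. A Littlewood--Paley partition of unity in $\xi$ gives
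\begin{equation}\label{dyadic}
T_a=\sum_{k\ge0}2^{km}\,T_{2^k}[\Phi,b_k].
\end{equation}
The $b_k$ are supported in a fixed compact subset of $\Gamma$, and their derivatives (only the $\xi$-derivatives, if $a$ is rough) are bounded uniformly in $k$. By a finite partition of unity, we may assume when convenient that all $b_k$ are supported in a small neighbourhood of one point.

For $a\in S^m(\Gamma)$, integration by parts gives two standard facts.
\begin{enumerate}
\item[(F1)] Since $\xi_0,\dots,\xi_N\neq0$ on $\Gamma$, there is $\vartheta\in C_c^\infty(\R^n\setminus0)$ such that, with $\Delta_k=\vartheta(2^{-k}D)$, the function $T_{2^k}[\Phi,b_k](f_1,\dots,f_N)$ is unchanged when $f_j$ is replaced by $\Delta_kf_j$. Moreover $(1-\Delta_k)T_{2^k}[\Phi,b_k]$ maps $\prod_jL^{p_j}$ to $L^2$ with norm $O(2^{-kM})$, for all $M$ and all $p_j\ge1$.
\item[(F2)] The kernel of $T_a$ has compact support in $x$ and is rapidly decreasing outside a compact set. So an estimate $\prod_jL^{p_j}\to L^s$ persists when the $p_j$ are increased and $s$ is decreased.
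\end{enumerate}
We also use the consequence
\begin{equation}\label{LP}
\sum_k\norm{\Delta_kf}_p^{\max(p,2)}\lesssim\norm f_p^{\max(p,2)},\qquad1<p<\infty,
\end{equation}
of Littlewood--Paley theory, and two classical results.

\emph{H\"ormander's estimate} \cite{H2}. If $\chi\in C_c^\infty(\R^{2d})$ and $\det\partial^2_{s,t}\varphi\ne0$ on its support, then the operator with kernel $e^{i\lambda\varphi(s,t)}\chi(s,t)$ has norm $O(\lambda^{-d/2})$ on $L^2(\R^d)$. In particular, for a linear local phase, $T_\lambda[\varphi,\chi]$ is bounded on $L^2$ uniformly in $\lambda$.

\emph{Stationary phase} \cite[\S7.7]{H3}. Suppose $\Theta(z^0,\cdot)$ has a non-degenerate critical point $s^0\in\R^d$, and let $\Theta_*(z)$ be the nearby critical value of $\Theta(z,\cdot)$. If $\chi$ has small support and $\chi(z^0,s^0)\neq0$, then
\begin{equation}\label{stat}
\lambda^{d/2}\int e^{i\lambda\Theta(z,s)}\chi(z,s)\,\dd s=e^{i\lambda\Theta_*(z)}\beta_\lambda(z),
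\end{equation}
where $\beta_\lambda$ converges in $C_c^\infty$, as $\lambda\to\infty$, to a function that does not vanish at $z^0$.

\subsection{Reduction to a single amplitude}

Let $\norm{T}$ denote the best constant in \eqref{holder}, and put $|b|_*=\max_{|\alpha|\le N^2n+1}\norm{\partial^\alpha_\xi b}_\infty$. The next lemma is the Fourier series argument of Coifman and Meyer, in the form used in \cite{RS}.

\begin{lem}\label{one}
Let $\Phi$ be a local phase and $\sigma\ge0$. Suppose that for large $\lambda$ there are $\beta_\lambda$, lying in a bounded subset of $C_c^\infty$, such that $|\beta_\lambda|\gtrsim1$ on an open set $U$ and $\norm{T_\lambda[\Phi,\beta_\lambda]}\lesssim\lambda^\sigma$. Then
\begin{equation}\label{tame}
\norm{T_\lambda[\Phi,b]}\lesssim\lambda^\sigma|b|_*
\end{equation}
for all $\lambda\ge1$ and all $b$ supported in $U$ that are measurable in $x$ and smooth in $\xi$.
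\end{lem}

\begin{proof}
On a cube of side $2\pi/h$ containing the $\xi$-supports of the $\beta_\lambda$, write $b/\beta_\lambda=\sum_{\nu\in\Z^{Nn}}c_\nu(x)e^{ih\nu\cdot\xi}$. Then $\norm{c_\nu}_\infty\lesssim|b|_*\jp{\nu}^{-N^2n-1}$ and
\[
T_\lambda[\Phi,b](f_1,\dots,f_N)=\sum_\nu c_\nu\,T_\lambda[\Phi,\beta_\lambda]\big(f_1(\cdot+h\nu_1/\lambda),\dots,f_N(\cdot+h\nu_N/\lambda)\big).
\]
Since $\norm{\cdot}_r^R$ is subadditive for $R=\min(1,r)\ge1/N$, this proves \eqref{tame} for large $\lambda$. For bounded $\lambda$, absorb $e^{i\lambda(\Phi-x\cdot\sum\xi_j)}$ into $b$ and apply the same expansion to the phase $x\cdot\sum\xi_j$, with a tensor product cut-off in place of $\beta_\lambda$.
\end{proof}

We call $\Phi$ \emph{tame} at $z^0$ if \eqref{tame} holds with $\sigma=0$ on a neighbourhood $U$ of $z^0$.

\subsection{Testing on wave packets}

We test $T_a$ on sums of wave packets placed along a submanifold of $\Gamma$. The use of square functions follows the idea of \cite{LO,JS}.

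\begin{lem}\label{test}
Let $\Sigma\subset\Gamma$ be a submanifold of dimension $d\ge0$.
\begin{enumerate}
\item[(i)] Suppose that on $\Sigma$ the map $x$ is an immersion, and put $c_0=1/r$, or that it is constant, and put $c_0=1/2$. For each $j\ge1$ suppose that one of the following holds on $\Sigma$:
\begin{itemize}
\item $\pi_j$ is constant, and $c_j=0$;
\item $y_j$ is an immersion, and $c_j=1/p_j$;
\item $y_j$ is constant or $p_j=2$, and $c_j=1/2$.
\end{itemize}
Then $m_\Phi\le-\frac d2\big(c_0-\sum_{j\ge1}c_j\big)$. In particular, $m_\Phi\le0$ always.
\item[(ii)] If $N=2$, $r\ge1$, $\pi_0$ is constant on $\Sigma$, and $y_1,y_2$ are immersions on $\Sigma$, then $m_\Phi\le-\frac d2(1-\frac1r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m<m_\Phi$. Replace $\Sigma$ by a small piece, and take $a\in S^m(\Gamma)$ equal to $|\xi|^m$ for large $\xi$ in a conic neighbourhood of it. Fix a Schwartz function $\phi\neq0$ with $\widehat\phi\ge0$ supported in a ball of small radius $\eps$ about the origin, and put
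\begin{equation}\label{packet}
\phi_{(u,\eta)}(v)=e^{i\lambda\eta\cdot v}\phi(\lambda^{1/2}(v-u)).
\end{equation}
Choose $L\approx\lambda^{d/2}$ points $z^\nu=(x^\nu,\xi^\nu)\in\Sigma$ that are $\lambda^{-1/2}$-separated. Let $\phi_j^\nu=\phi_{\pi_j(z^\nu)}$ and $G_\nu=T_a(\phi_1^\nu,\dots,\phi_N^\nu)$. Up to a positive constant,
\[
G_\nu(x)=\int e^{i\lambda\Phi(x,\xi^\nu+\lambda^{-1/2}\zeta)-i\lambda^{1/2}\zeta\cdot\nabla_\xi\Phi(z^\nu)}a(x,\lambda\xi^\nu+\lambda^{1/2}\zeta)\prod_j\widehat\phi(\zeta_j)\,\dd\zeta .
\]
If $|x-x^\nu|\le\eps\lambda^{-1/2}$, the phase here equals $\lambda\Phi(z^\nu)+\lambda\xi_0(z^\nu)\cdot(x-x^\nu)+O(\eps^2)$. So, for such $x$ and large $\lambda$,
\begin{equation}\label{low}
\operatorname{Re}\big[e^{-i\lambda\Phi(z^\nu)-i\lambda\xi_0(z^\nu)\cdot(x-x^\nu)}G_\nu(x)\big]\gtrsim\lambda^m .
\end{equation}

(i) If $\pi_j$ is constant, let $f_j$ be the single packet $\phi_j^\nu$. Otherwise let $f_j=\sum_\nu\epsilon_{j,\nu}\phi_j^\nu$ with independent random signs. If $d>0$, at least one $f_j$ is random, because $(\pi_1,\dots,\pi_N)$ is an immersion. For every $\delta>0$,
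\begin{equation}\label{cost}
\E\norm{f_j}_{p_j}\lesssim\lambda^{\delta}L^{c_j}\lambda^{-n/(2p_j)} .
\end{equation}
Indeed, if $y_j$ is an immersion, the centres of the packets are $c\lambda^{-1/2}$-separated, and \eqref{cost} holds for all unimodular coefficients. In the third case \eqref{cost} follows from Khinchin's inequality. For $p_j=\infty$ we first use Bernstein's inequality $\norm{f_j}_\infty\lesssim\lambda^{n/q}\norm{f_j}_q$ with $q$ large.

Let $R=\min(1,r)$. Minkowski's inequality, Khinchin's inequality for products of independent signs \cite[Appendix D]{St}, and \eqref{low} give
\[
\big(\E\norm{T_a(f_1,\dots,f_N)}_r^R\big)^{1/R}\gtrsim\Big\Vert\Big(\sum_\nu|G_\nu|^2\Big)^{1/2}\Big\Vert_r\gtrsim\lambda^mL^{c_0}\lambda^{-n/(2r)} .
\]
By \eqref{holder} and independence, the left side is $\lesssim\prod_j\E\norm{f_j}_{p_j}$. Now use \eqref{cost} and let $\lambda\to\infty$.

(ii) Take $f_1=\sum_\nu\epsilon_\nu e^{-i\lambda\Phi(z^\nu)}\phi_1^\nu$ and $f_2=\sum_\nu\epsilon_\nu\phi_2^\nu$, with the same signs. Then $\E T_a(f_1,f_2)=\sum_\nu e^{-i\lambda\Phi(z^\nu)}G_\nu$. By \eqref{low} its $L^r$ norm is $\gtrsim\lambda^mL\lambda^{-n/(2r)}$, and we conclude as before.
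\end{proof}

\section{Multilinear FIOs without loss of derivatives}\label{zero}

In Theorem A, (c) trivially implies (a), and together with Lemma \ref{test} it gives $m_\Phi=0$. We prove that (a) implies (b), then that (b) implies (c), and finally the estimate at order zero.

\subsection{Necessity of the laminar structure}

Assume (a). The matrices of the form \eqref{lam} make up a finite union of linear spaces, so it suffices to prove \eqref{lam} on a dense set. We may therefore work at a point near which every equality $B_{kj}=B_{ij}$, with $0\le i,k\le N$ and $1\le j\le N$, holds either everywhere or nowhere.

For $0\le i\le N$ and a non-empty $I\subset\{1,\dots,N\}$, let
\[
Z=Z(i,I)=\{0\le k\le N:\ B_{kj}=B_{ij}\text{ for all }j\in I\}.
\]
This is the set of rows that agree with row $i$ in the columns $I$. The index $0$ is given weight zero. We claim:
\begin{enumerate}
\item[(T1)] If $0\notin Z$ and $w(Z)>0$, then $Z$ meets $I$.
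\item[(T2)] If $0\notin Z$ and $|I|=1$, then $w(Z)\le1/2$.
\item[(T3)] If $0\in Z$ and $Z\cap I=\emptyset$, then $w(Z^c)\ge1/2$.
\end{enumerate}
Consider the curve through our point on which $\xi_j$ moves with constant velocity $u_j\ne0$ for $j\in I$, the other $\xi_j$ are fixed, and $x$ is determined by keeping $y_i$ constant. By \eqref{dy},
\[
\dot y_k=M_k\sum_{j\in I}(B_{kj}-B_{ij})M_j^Tu_j .
\]
So $y_k$ is constant for $k\in Z$. For generic $u_j$ it is an immersion near our point for every $k\notin Z$. Lemma \ref{test}(i) applies with $d=1$, and
\[
c_0-\sum_{j\ge1}c_j=\begin{cases}w(Z)-\frac12|Z\cap I|&\text{if }0\notin Z,\\[2pt] \frac12-w(Z^c)-\frac12|Z\cap I|&\text{if }0\in Z.\end{cases}
\]
By (a) this number is less than $\gamma$. The definition of $\gamma$ now gives (T1)--(T3), and the rest is linear algebra.

\begin{lem}
Conditions \textup{(T1)--(T3)} imply \eqref{lam}.
\end{lem}

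\begin{proof}
Let $P=\{i\ge1:p_i<\infty\}$, $B_j=B_{jj}$ and $J=\{j:B_j\neq0\}$.

\emph{Step 1.} By (T1) with $I=\{j\}$, we have $B_{ij}\in\{0,B_j\}$ for all $i\in P$ and all $j$. For $j\in J$ let $C_j=\{i\in P:B_{ij}=B_j\}$. Applying (T2) to $Z(j,\{j\})$ and (T3) to $Z(0,\{j\})$, we get $w(C_j)=1/2$.

\emph{Step 2.} Two sets $C_j,C_k$ are equal or disjoint. Otherwise, since they have the same weight, each of the three rows $(B_j,B_k)$, $(B_j,0)$, $(0,B_k)$ would occur for an index in $P$. By (T1), three disjoint sets $Z$ would then meet $\{j,k\}$.

Let $C^\alpha$ be the distinct sets among the $C_j$, and let $J^\alpha=\{j\in J:C_j=C^\alpha\}$. For $i\in C^\alpha$ we have $B_{ij}=\mathbf 1_{J^\alpha}(j)B_j$ for all $j$. Hence (T1) gives:
\begin{equation}\label{star}
\text{if $I$ meets $J^\alpha$, then some $k\in I$ has }B_{kj}=\mathbf 1_{J^\alpha}(j)B_j\text{ for all }j\in I.
\end{equation}

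\emph{Step 3.} If $k,l\notin J$, then $B_{kl}=0$. Indeed $Z(0,\{k,l\})$ contains $P$ by Step 1, so it contains $k$ or $l$ by (T3).

\emph{Step 4.} Let $S^\alpha=\{k:B_{kj}\ne0\text{ for some }j\in J^\alpha\}$. Then $J^\alpha\subset S^\alpha$ and $S^\alpha\cap P=C^\alpha$. We claim that the $S^\alpha$ are disjoint. Suppose that $B_{kj}\neq0$ and $B_{kj'}\ne0$, with $j\in J^\alpha$, $j'\in J^{\alpha'}$ and $\alpha\ne\alpha'$. We may assume $k\notin J^\alpha$. By \eqref{star}, one of the rows $j,j',k$ vanishes in both of the columns $j'$ and $k$. But $B_{jk}$, $B_{j'j'}$ and $B_{kj'}$ are all non-zero, a contradiction. With Step 3, it follows that $B_{kl}=0$ unless $k$ and $l$ lie in the same $S^\alpha$.

\emph{Step 5.} Fix $\alpha$. As $S^\alpha\cap J=J^\alpha$, Step 3 and \eqref{star} show that each non-empty $I\subset S^\alpha$ contains a $k$ with $B_{kj}=B_j$ for all $j\in I$. Any $k\in I\cap C^\alpha$ will do. Removing such indices one at a time, we list $S^\alpha$ as $k_1,\dots,k_s$, with $C^\alpha$ first, so that $B_{k_uk_v}=B_{k_v}$ for $u\le v$. By symmetry
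\[
B_{k_uk_v}=B_{k_{\max(u,v)}}\quad\text{for all }u,v,
\]
and $B_k$ is the same matrix for all $k\in C^\alpha$. For $|C^\alpha|\le t\le s$, assign to the half-set $\{k_1,\dots,k_t\}$ the matrix $B_{k_t}-B_{k_{t+1}}$, where $B_{k_{s+1}}=0$. As $\alpha$ and $t$ vary, these sets form a laminar family, and \eqref{lam} follows by telescoping.
\end{proof}

\begin{cor}\label{corsep}
Let $n\ge2$, and let $\Phi$ be smooth, real and homogeneous of degree one on $\R^n\times(\R^n\setminus0)^N$, with all $M_j$ invertible. Put $\Gamma=\{\nabla_x\Phi\ne0\}$. If $m_\Phi(2,\dots,2)>-1/4$, then $\Phi=\sum_j\varphi_j(x,\xi_j)$.
\end{cor}

\begin{proof}
Here $\gamma=1/2$, the half-sets are the singletons, and $\Gamma$ is dense. So $B_{ij}=0$ everywhere for $i\ne j$, and $y_j$ depends only on $(x,\xi_j)$. By Euler's identity, $\Phi=\sum_j\xi_j\cdot y_j$.
\end{proof}

\subsection{Sufficiency of the laminar structure}

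For a smooth phase the family $\cS$ may change from point to point. We handle this by working with Taylor series. Write $f\equiv g$ if $f-g$ vanishes to infinite order at the base point.

\begin{thm}\label{model}
Let $N\ge1$, and let $\Phi$ be a local phase at $z^0$. Suppose that \eqref{lam} holds with $\equiv$ in place of equality, for a fixed laminar family $\cS$ of half-sets and smooth symmetric $A_S$. Then $\Phi\equiv\Phi^\sharp$ for a local phase $\Phi^\sharp$ that is tame at $z^0$. If \eqref{lam} holds exactly near $z^0$, then $\Phi$ itself is tame at $z^0$.

The neighbourhood and the constant in \eqref{tame}, and the bounds for the derivatives of $\Phi^\sharp$, are uniform when $\Phi$, its derivatives and the $M_j^{-1}$ are uniformly bounded on a ball of fixed radius about $z^0$.
\end{thm}

\begin{proof}
We use induction on $N+|\cS|$. For the exact statement, read $\equiv$ as equality near the base point throughout.

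\emph{Case 1: $N=1$ and $\cS=\emptyset$.} Then $\partial^2_\xi\Phi\equiv0$, so $\Phi\equiv\Phi^\sharp:=c(x)+\mathbf t(x)\cdot\xi$, where $\mathbf t=y_1(\cdot,\xi^0)$ is a local diffeomorphism. For small cut-offs $\chi,\theta$ we have
\[
T_\lambda[\Phi^\sharp,\chi(x)\theta(\xi)]f=e^{i\lambda c}\chi\cdot(\theta(D/\lambda)f)\circ\mathbf t .
\]
So $\Phi^\sharp$ is tame by Lemma \ref{one}.

\emph{Case 2: $N\ge2$ and $\{1,\dots,N\}\notin\cS$.} Let $I$ be a maximal member of $\cS$, or $\{1\}$ if $\cS=\emptyset$. Each member of $\cS$ lies in $I$ or in $I^c$. Thus $\partial_{\xi_I}\partial_{\xi_{I^c}}\Phi\equiv0$, and
\[
\Phi\equiv\Phi(x,\xi_I,\xi^0_{I^c})+\Phi(x,\xi^0_I,\xi_{I^c})-\Phi(x,\xi^0).
\]
By induction we may replace the first two terms by tame phases. The resulting sum is tame by H\"older's inequality and Lemma \ref{one}.

\emph{Case 3: $\{1,\dots,N\}\in\cS$.} Now $r=2$, and we factor out a linear FIO. No two half-sets are disjoint, so $\cS$ is a chain, and some index, say $1$, belongs only to its largest member. With $A=A_{\{1,\dots,N\}}$ we have $B_{1j}\equiv A$ for all $j$. By \eqref{dy},
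\begin{equation}\label{dy1}
\dd y_1\equiv M_1\Big(\dd x+A\sum_jM_j^T\dd\xi_j\Big)=M_1\big(\dd x+A(\dd\xi_0-\partial_x^2\Phi\,\dd x)\big).
\end{equation}
Let $\varphi(x,\eta)=\Phi(x,\eta,\xi_2^0,\dots,\xi_N^0)$. Define functions $\eta$ and $y$ of $(x,\xi)$ near $z^0$ by
\[
\nabla_x\varphi(x,\eta)=\xi_0,\qquad y=\nabla_\eta\varphi(x,\eta).
\]
In the local coordinates $(x,\xi_0,\xi_2,\dots,\xi_N)$, the function $y$ is $y_1$ with $\xi_2,\dots,\xi_N$ frozen at their base values. So \eqref{dy1} gives $y\equiv y_1$. In particular $(y,\xi)$ are local coordinates, and we may define
\[
\Phi'(y,\xi)=\Phi(x,\xi)-\varphi(x,\eta)+y\cdot\eta .
\]
Then $\dd\Phi'=\eta\cdot\dd y+\sum_{j\ge1}y_j\cdot\dd\xi_j$. By \eqref{dy} and \eqref{dy1},
\[
\dd y_i\equiv M_iM_1^{-1}\dd y+M_i\sum_j(B_{ij}-A)M_j^T\dd\xi_j .
\]
So $\Phi'$ is a local phase, with $M_i'\equiv M_iM_1^{-1}$ and $B'_{ij}\equiv M_1(B_{ij}-A)M_1^T$. It satisfies the hypothesis with the largest member of $\cS$ removed. By induction $\Phi'\equiv\Phi''$ with $\Phi''$ tame.

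By construction, $\Phi(x,\xi)$ is a critical value of
\begin{equation}\label{crit}
(y,\eta)\mapsto\varphi(x,\eta)-y\cdot\eta+\Phi'(y,\xi).
\end{equation}
Differentiating the identity $y=\nabla_\eta\varphi(x,\nabla_y\Phi'(y,\xi))$ in $x$ at $z^0$ gives $(\mathrm{Id}-\partial^2_\eta\varphi\,\partial_y^2\Phi')M_1=M_1$. So the Hessian of \eqref{crit} has determinant $\pm1$ there. Let $\Phi^\sharp$ be the critical value of \eqref{crit} with $\Phi''$ in place of $\Phi'$. The Taylor series of a non-degenerate critical value depends only on that of the function, so $\Phi^\sharp\equiv\Phi$. For small cut-offs $\chi,\chi''$, \eqref{stat} gives
\[
T_\lambda[\varphi,\chi]\circ T_\lambda[\Phi'',\chi'']=T_\lambda[\Phi^\sharp,\beta_\lambda],
\]
with $\beta_\lambda$ as in Lemma \ref{one}. The left side is uniformly bounded, because $r=2$. Hence $\Phi^\sharp$ is tame.

The construction consists of boundedly many restrictions and applications of the implicit function theorem, stationary phase and H\"ormander's estimate. The determinants involved are controlled by those of the $M_j$. This gives the uniformity.
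\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(c)}]
For each laminar family $\cS$, let $Q_\cS(z)$ be the component of $B(z)$ orthogonal to the linear space of matrices \eqref{lam}. By (b), $\prod_\cS|Q_\cS|^2=0$ on $\Gamma$. The ring of formal power series has no zero divisors, so at each $z^0\in\Gamma$ some $Q_\cS$ vanishes to infinite order. Thus Theorem \ref{model} applies at every point, uniformly on compact sets.

Fix $\delta>0$ and let $\lambda=2^k$ be large. Split $b_k$ in \eqref{dyadic} smoothly into $O(\lambda^{\delta(N+1)n})$ pieces $b$, each supported in a ball of radius $\lambda^{-\delta}$. Let $\Phi^\sharp$ be the tame phase belonging to the centre of that ball. By Taylor's theorem, each derivative of $\Phi-\Phi^\sharp$ is $O(\lambda^{-1})$ on the ball. Therefore
\[
\norm{T_\lambda[\Phi,b]}=\norm{T_\lambda[\Phi^\sharp,e^{i\lambda(\Phi-\Phi^\sharp)}b]}\lesssim\lambda^{\delta(N^2n+1)} .
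\]
It follows that $\norm{T_{2^k}[\Phi,b_k]}\lesssim2^{Ck\delta}$ with $C=C(n,N)$. The finitely many small $k$ are handled as at the end of the proof of Lemma \ref{one}. If $C\delta<-m$, the series \eqref{dyadic} converges.
\end{proof}

\begin{proof}[Proof of the estimate at order zero]
If $\Phi$ is real analytic, a $Q_\cS$ that vanishes to infinite order at $z^0$ vanishes near $z^0$. If the half-sets are pairwise disjoint, we may let $\cS$ consist of all of them. In both cases \eqref{lam} holds near $z^0$ with a single $\cS$, and we may assume that the $b_k$ are supported near $z^0$. Since all $p_j<\infty$, the members of $\cS$ are disjoint. Together with the remaining singletons they partition $\{1,\dots,N\}$ into sets $I$, and near $z^0$ we have $\Phi=\sum_I\Phi_I(x,\xi_I)$. Each $\Phi_I$ is tame by Theorem \ref{model}, and is affine in $\xi_I$ if $I\notin\cS$.

Let $f_I=(f_j)_{j\in I}$, and let $\chi_k$ be bounded in $C^\infty$ and supported near $(x^0,\xi_I^0)$. Then
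\begin{equation}\label{sq}
\Big\Vert\Big(\sum_k|T_{2^k}[\Phi_I,\chi_k]f_I|^2\Big)^{1/2}\Big\Vert_{1/w(I)}\lesssim\prod_{j\in I}\norm{f_j}_{p_j},
\end{equation}
with a constant bounded by a fixed $C^l$ norm of the $\chi_k$. For $I\in\cS$, the square of the left side is $\lesssim\sum_k\prod_{j\in I}\norm{\Delta_kf_j}^2_{p_j}$. Here $\sum_{j\in I}2/p_j=1$, so H\"older's inequality in $k$ and \eqref{LP} apply. For $I\notin\cS$ we only need $\chi_k=\chi(x)\theta(\xi_I)$, and then \eqref{sq} is the Littlewood--Paley inequality, by the formula in Case 1.

If there is only one set $I$, then $r=2$, and the estimate follows from \eqref{sq} and (F1). Otherwise, expand $b_k$ in a Fourier series as in Lemma \ref{one}. With suitable product cut-offs $\chi_I$, the Cauchy--Schwarz inequality in $k$ gives, for every $M$,
\[
|T_a(f_1,\dots,f_N)|\lesssim\sum_\nu\jp{\nu}^{-M}\prod_I\Big(\sum_k\big|T_{2^k}[\Phi_I,e^{ih\nu_I\cdot\xi_I}\chi_I]f_I\big|^2\Big)^{1/2}.
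\]
H\"older's inequality and \eqref{sq} complete the proof of Theorem A.
\end{proof}

\section{Boundedness of bilinear FIOs}\label{bil}

From now on $N=2$. We write $T_\lambda=T_\lambda[\Phi,b]$, where $b$ ranges over a bounded subset of $C^\infty_c(\Gamma)$ and is supported in a compact set $\cK$. Let $V_j=\ker\dd\pi_j$. In the coordinates $(\dd x,M_1^T\dd\xi_1,M_2^T\dd\xi_2)$, formula \eqref{dy} gives
\begin{equation}\label{ker}
V_0=\{(0,v,-v)\},\quad V_1=\{(-B_{12}v,0,v)\},\quad V_2=\{(-B_{21}v,v,0)\},
\end{equation}
where $v\in\R^n$. Hence $V_1\cap V_2=0$ and
\begin{equation}\label{span}
\dim(V_0+V_1+V_2)=2n+\rank(B_{12}-B_{21}).
\end{equation}

\subsection{Reduction to a positive form}

We use a wave packet transform, as in \cite{CF}. Decompositions of this kind have been applied to multilinear oscillatory integrals in \cite{Ch,GU}.

\begin{lem}\label{pos}
Given $f_0,f_1,f_2$ and $\lambda$, there are functions $F_j\ge0$ on $\R^{2n}$ such that
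\begin{equation}\label{form}
|\langle T_\lambda(f_1,f_2),f_0\rangle|\lesssim\lambda^{n/4}\int_\cK\prod_{j=0}^2F_j(\pi_j(z))\,\dd z .
\end{equation}
They satisfy $F_j(P)\lesssim F_j(P')$ for $|P-P'|\lesssim\lambda^{-1/2}$, and
\begin{equation}\label{F}
\norm{F_j}_2\lesssim\norm{f_j}_2,\qquad\int\sup_\eta F_j(u,\eta)\,\dd u\lesssim\lambda^{n/4}\norm{f_j}_1 .
\end{equation}
\end{lem}

\begin{proof}
With $\phi_P$ as in \eqref{packet}, put $\mathcal Wf(P)=c\lambda^{3n/4}\langle f,\phi_P\rangle$. For a suitable $c>0$, this is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$, and $f=c\lambda^{3n/4}\int\mathcal Wf(P)\phi_P\,\dd P$. Let $\omega(P)=\jp{\lambda^{1/2}P}^{-M}$ with $M$ large, and let $F_j=\lambda^n\omega*|\mathcal Wf_j|$. The stated properties of $F_j$ are immediate.

For $P_j=(u_j,\eta_j)$, the pairing $\langle T_\lambda(\phi_{P_1},\phi_{P_2}),\phi_{P_0}\rangle$ equals, up to a bounded factor,
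\[
\lambda^n\int e^{i\lambda\Psi}\,b\;\overline{\phi(\lambda^{1/2}(x-u_0))}\prod_{j=1}^2\widehat\phi(\lambda^{1/2}(\xi_j-\eta_j))\,\dd z,
\]
where $\Psi=\Phi-x\cdot\eta_0-u_1\cdot\xi_1-u_2\cdot\xi_2$. Note that $\nabla\Psi=(\xi_0-\eta_0,y_1-u_1,y_2-u_2)$. The operator
\begin{equation}\label{ibp}
\mathcal L=\jp{v}^{-2}\big(1-iv\cdot\lambda^{-1/2}\nabla\big),\qquad v=\lambda^{1/2}\nabla\Psi,
\end{equation}
fixes $e^{i\lambda\Psi}$. The derivatives of $\Psi$ of order at least two are bounded, so each application of the transpose of $\mathcal L$ gains a factor $\jp{v}^{-1}$. Hence the pairing is $O\big(\lambda^n\int_\cK\prod_j\omega(\pi_j(z)-P_j)\,\dd z\big)$. Inserting the three reproducing formulas gives \eqref{form}, since $9n/4+n-3n=n/4$.
\end{proof}

\subsection{Estimates on $L^2\times L^2$}

We need the nonlinear Loomis--Whitney inequality of J.~Bennett and N.~Bez \cite[Theorem 1.3]{BB}, which builds on \cite{BCW,BHT}. It says that if $\Pi_0,\Pi_1,\Pi_2$ are smooth submersions near a point of $\R^D$, and $\R^D$ is the direct sum of the kernels of their differentials at that point, then on some neighbourhood $U$ of the point
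\begin{equation}\label{LW}
\int_U\prod_{j=0}^2|G_j\circ\Pi_j|\le C\prod_{j=0}^2\norm{G_j}_2\qquad\text{for all }G_j\in L^2.
\end{equation}

\begin{thm}\label{L2}
With $\tau$ as in Theorem B, $\norm{T_\lambda(f_1,f_2)}_2\lesssim\lambda^{n/2-\tau/4}\norm{f_1}_2\norm{f_2}_2$.
\end{thm}

\begin{proof}
We may work near one point $z^0$, and we evaluate the $V_j$ there. Let $E$ be a complement of $V_0+V_1+V_2$ in $\R^{3n}$. By \eqref{span}, $g=\dim E\le n-\tau$. Let $V_0'$ be a complement in $V_0$ of the $g$-dimensional space $V_0\cap(V_1+V_2)$. Choose a linear map $\ell:\R^{3n}\to\R^g$ with $V_0\cap\ker\ell=V_0'$. On $\R^{3n}\times E$ define the submersions
\[
\Pi_0(z,t)=(\pi_0(z+t),\ell(z+t)),\qquad\Pi_1(z,t)=\pi_1(z),\qquad\Pi_2(z,t)=(\pi_2(z),t).
\]
At $(z^0,0)$ their kernels are $\{(v-t,t):v\in V_0',\,t\in E\}$, $V_1\times E$ and $V_2\times0$. These span $\R^{3n}\times E$, and their dimensions add up to $3n+g$.

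Apply \eqref{LW} with $G_0=F_0\otimes\mathbf 1_{\{|\cdot-\ell(z^0)|\le1\}}$, $G_1=F_1$ and $G_2=F_2\otimes\mathbf 1_{\{|t|\le\lambda^{-1/2}\}}$. Since $F_0$ is essentially constant at scale $\lambda^{-1/2}$, we get
\[
\lambda^{-g/2}\int_\cK\prod_jF_j\circ\pi_j\lesssim\lambda^{-g/4}\prod_j\norm{F_j}_2
\]
when $\cK$ is small. Lemma \ref{pos} now gives the bound $\lambda^{(n+g)/4}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
At the order $-n/2+\tau/4$, we sum \eqref{dyadic} by Theorem \ref{L2} and
\begin{equation}\label{CS}
\sum_k\norm{\Delta_kf_1}_2\norm{\Delta_kf_2}_2\lesssim\norm{f_1}_2\norm{f_2}_2,
\end{equation}
and then use (F2).

Near a point where $\rank B_{12}=\rho$, \eqref{ker} shows that the fibre of $\pi_1$ contains a $\rho$-dimensional submanifold on which $x$ is an immersion. Lemma \ref{test}(i), with $(c_0,c_1,c_2)=(1,0,1/2)$, gives $m_\Phi\le-\rho/4$.

Now let the rank be constant, and fix $z^0$. Choose affine $\rho$-planes $E_j\ni\xi_j^0$ such that the mixed Hessian of $\Phi(x^0,\cdot,\cdot)|_{E_1\times E_2}$ is invertible at $\xi^0$. For $(s,t)\in E_1\times E_2$ put
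\[
\Theta(z,s,t)=\Phi(x,\xi_1,t)-\Phi(x,s,t)+\Phi(x,s,\xi_2).
\]
For $z=z^0$ this has a non-degenerate critical point at $(s,t)=\xi^0$. We claim that $\Theta_*=\Phi$.

For fixed $x$, the form $\dd(y_1\cdot\dd\xi_1)$ on $\R^{2n}$ is closed and has constant rank, so its kernel is integrable. This kernel is the sum of a subspace of the $\xi_1$-space complementary to $E_1$ and a subspace of the $\xi_2$-space complementary to $E_2$. The local leaf through $\xi$ is therefore a product $X_1\times X_2$, and it meets $E_1\times E_2$ in one point $(s,t)$. On the leaf, $\nabla_{\xi_1}\Phi$ does not depend on the point of $X_2$, and $\nabla_{\xi_2}\Phi$ does not depend on the point of $X_1$. Hence $(s,t)$ is the critical point of $\Theta$. Also, $\Phi|_{X_1\times X_2}$ is a function on $X_1$ plus a function on $X_2$, so $\Theta(z,s,t)=\Phi(z)$, as claimed.

By \eqref{stat}, for small cut-offs $\chi,\chi_1,\chi_2$ the expression
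\[
\lambda^\rho\iint e^{-i\lambda\Phi(x,s,t)}\chi(s,t)\;T_\lambda[\Phi(\cdot,\cdot,t),\chi_1]f_1(x)\;T_\lambda[\Phi(\cdot,s,\cdot),\chi_2]f_2(x)\,\dd s\,\dd t
\]
equals $T_\lambda[\Phi,\beta_\lambda](f_1,f_2)(x)$, with $\beta_\lambda$ as in Lemma \ref{one}. Apply H\"ormander's estimate in $(s,t)$, then the Cauchy--Schwarz inequality in $x$, and then the $L^2$ bounds for the two linear operators. This shows that the $L^1$ norm of the expression is $\lesssim\lambda^{\rho/2}\norm{f_1}_2\norm{f_2}_2$. Lemma \ref{one} and \eqref{CS} give \eqref{holder} at the order $-\rho/2$.
\end{proof}

\subsection{Curved phases}

Let $\Phi$ be curved. By \eqref{dy} and \eqref{ker}, for $i\ne j$ the restriction of $\dd y_i$ to $V_j$ is, up to an invertible factor and transposition, one of the first three matrices in \eqref{curved}. Therefore
\begin{equation}\label{coord}
(y_i,\pi_j)\text{ are local coordinates on }\Gamma\text{ whenever }i\ne j.
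\end{equation}

\begin{lem}\label{corners}
If $\{i,j,l\}=\{0,1,2\}$ and $1\le s\le2$, then
\begin{equation}\label{s22}
|\langle T_\lambda(f_1,f_2),f_0\rangle|\lesssim\lambda^{n/(2s)}\norm{f_i}_s\norm{f_j}_2\norm{f_l}_2 .
\end{equation}
Moreover, $\norm{T_\lambda(f_1,f_2)}_1\lesssim\lambda^{n-1/2}\norm{f_1}_1\norm{f_2}_1$.
\end{lem}

\begin{proof}
We may assume that $\cK$ is small. For $s=2$, \eqref{s22} is Theorem \ref{L2} with $\tau=n$. For $s=1$, put $G(u)=\sup_\eta F_i(u,\eta)$. By \eqref{coord}, the integral in \eqref{form} is at most
\[
\Big(\int_\cK G(y_i)F_j(\pi_j)^2\Big)^{1/2}\Big(\int_\cK G(y_i)F_l(\pi_l)^2\Big)^{1/2}\lesssim\norm G_1\norm{F_j}_2\norm{F_l}_2,
\]
and \eqref{F} applies. Interpolation gives the other values of $s$.

The kernel of $T_\lambda$ is $K(x,u)=c\lambda^{2n}\int e^{i\lambda\Psi}b\,\dd\xi$. Here $u\in\R^{2n}$, $y=(y_1,y_2)$, $\Psi=\Phi-u\cdot\xi=\xi\cdot(y-u)$ and $\nabla_\xi\Psi=y-u$. Integrate by parts $M$ times using \eqref{ibp} in the variable $\xi$. The new amplitude is a sum of terms $H(\lambda^{1/2}(y-u))\beta(z)$, with $|H(v)|\lesssim\jp v^{-M}$ and $\beta$ bounded in $C_c^\infty$. Along rays in $\xi$, the function $y$ is constant and $\Psi$ is linear, so the radial integration gains $\jp{\lambda\Psi}^{-M}$. Thus, for a slightly larger compact set $\cK'$,
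\[
\int|K(x,u)|\,\dd x\lesssim\lambda^{2n}\int_{\cK'}\jp{\lambda^{1/2}(y-u)}^{-M}\jp{\lambda\,\xi\cdot(y-u)}^{-M}\dd z .
\]
Use the coordinates $(y,\xi_1)$ from \eqref{coord}. The $y$-gradient of $\xi\cdot(y-u)$ is $\xi+O(|y-u|)$, which is bounded away from zero for $y$ near $u$. So the integral in $y$ is $O(\lambda^{-1}\lambda^{-(2n-1)/2})$, and $\sup_u\int|K(x,u)|\,\dd x\lesssim\lambda^{n-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By \eqref{coord}, Lemma \ref{test}(i) applies to the fibres of $\pi_1$ and $\pi_2$, and Lemma \ref{test}(ii) to the fibres of $\pi_0$ when $r\ge1$. Here $d=n$, so $m_\Phi\le-\mu_0$.

Sum \eqref{s22} over $\lambda=2^k$, using (F1) and \eqref{CS} for the two $L^2$ functions. This shows that an operator of order $-n/(2s)$ maps
\[
L^s\times L^2\to L^2,\qquad L^2\times L^s\to L^2,\qquad L^2\times L^2\to L^{s'} .
\]
If $\max(p_1,p_2)\ge2$, take $1/s=\max\{1/p_1,1/p_2,1-1/r,1/2\}$. Then (F2) gives \eqref{holder} at the order $-\mu$.

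Let $p_1,p_2<2$. By Lemma \ref{corners}, the norm of $T_\lambda:L^{p_1}\times L^{p_2}\to L^1$ is $O(\lambda^{n/4})$ at $(2,2)$, $O(\lambda^{n/2})$ at $(1,2)$ and $(2,1)$, and $O(\lambda^{n-1/2})$ at $(1,1)$. Interpolation gives the exponent $\frac n2(\frac1r-\frac12)$ if $r\ge2/3$, and $(n-1)(\frac1r-1)+\frac12$ if $r\le2/3$. So \eqref{dyadic} converges in $L^1$ for $m<-\mu$. If $p_1,p_2>1$, it also converges for $m=-\mu$, by \eqref{LP}. Now (F2) gives \eqref{holder}.

It remains to show that the last three entries in $\mu$ cannot be improved. This is done in the following example.
\end{proof}

\begin{exe}\label{ex}
Write $\R^n$ as a sum of $n/2$ coordinate planes. Let $D_1,D_2$ be diagonal matrices of rank $d$ with entries $0$ or $1$. For $2\le i\le n/2$, let $\ell_i$ be a surjective linear function of the components of $\xi_1,\xi_2$ in the $i$-th plane. Put
\[
q=D_1\xi_1\cdot\xi_1+D_2\xi_2\cdot\xi_2+|\xi_1+\xi_2|^2,\qquad\psi=2\sqrt q-\frac1{\sqrt q}\sum_{i\ge2}|\ell_i|^2,
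\]
and $\Phi=x\cdot(\xi_1+\xi_2)+\psi$. In the first plane take $D_1=\diag(1,\kappa)$ and $D_2=\diag(\kappa,1)$, where $\kappa\in\{0,1\}$. Let $\xi^0=((1,0),(1,1))/\sqrt{7+\kappa}$ in that plane, with all other components zero. Then $q(\xi^0)=1$ and
\[
\ell_1:=\tfrac12\dd q(\xi^0)=\big((3,1)\cdot\xi_1+(2+\kappa,2)\cdot\xi_2\big)/\sqrt{7+\kappa}.
\]
At $\xi^0$, the matrix $\frac12B=\frac12q''-\sum_{i\ge1}\ell_i^T\ell_i$ is a direct sum over the planes. In the first plane, the halves of the first three matrices in \eqref{curved} have determinants $-\frac38,\frac98,\frac34$ if $\kappa=1$, and $-\frac17,\frac17,\frac27$ if $\kappa=0$. The fourth is invertible because $(3,1)$ and $(2+\kappa,2)$ are independent.

Let $e=\sum_{i\ge1}\rank\ell_i$. We make three choices.
\begin{enumerate}
\item Take $\kappa=1$, and copy $D_1,D_2,\ell_1$ to every plane. Then $(e,d)=(n/2,n)$.
\item Do the same with $\kappa=0$. Then $(e,d)=(n/2,n/2)$.
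\item Take $\kappa=0$. In the other planes take $D_1=D_2=0$ and $\ell_i=\xi_1+\mathsf J\xi_2$, where $\mathsf J$ is rotation by a right angle. There $B_{11}=B_{22}=0$ and $B_{12}=2(\mathrm{Id}-\mathsf J)$. Then $(e,d)=(n-1,1)$.
\end{enumerate}
In each case $\Phi$ is curved on $\Gamma=\R^n\times\Omega$, where $\Omega$ is a small cone about $\xi^0$.

Let $a\in S^m(\Gamma)$ equal $|\xi|^m$ for $x$ in a large ball and large $\xi$ near the ray through $\xi^0$. Define $f_j$ by
\[
\widehat f_j(\lambda\xi_j)=\lambda^{-n/2}\chi_j(\xi_j)e^{-i\lambda D_j\xi_j\cdot\xi_j},
\]
where $\chi_j$ is a small tensor product bump at $\xi_j^0$. Then $f_j$ is a tensor product of $d$ chirps at unit scale and $n-d$ bumps of width $\lambda^{-1}$. So $\norm{f_1}_{p_1}\norm{f_2}_{p_2}\lesssim\lambda^{(n-d)(1-1/r)}$. For $x$ in the ball, with $\zeta=\xi_1+\xi_2$,
\[
T_a(f_1,f_2)(x)=c\lambda^{m+n}\int e^{i\lambda(x\cdot\zeta+|\zeta|^2+\psi-q)}|\xi|^m\chi_1(\xi_1)\chi_2(\xi_2)\,\dd\xi .
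\]
We have $\psi-q=1-|s|^2$, where $s=(\sqrt q-1,q^{-1/4}\ell_2,\dots,q^{-1/4}\ell_{n/2})\in\R^e$. Each $\ell_i$ remains surjective on $\{\zeta=0\}$, so $(\zeta,s)$ is part of a coordinate system near $\xi^0$. Stationary phase in these $n+e$ variables gives $|T_a(f_1,f_2)|\gtrsim\lambda^{m+(n-e)/2}$ on a fixed neighbourhood of $x=-2(\xi_1^0+\xi_2^0)$. Hence
\[
m_\Phi\le-\frac{n-e}2-(n-d)\Big(\frac1r-1\Big).
\]
The three choices give $-\frac n4$, $-\frac n2(\frac1r-\frac12)$ and $-(n-1)(\frac1r-1)-\frac12$, as required.
\end{exe}

\end{document}
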